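\documentclass[11pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\newtheorem*{Notation}{Notation}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Hgr}{\mathsf{H}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Coker}}
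\newcommand{\lk}[2]{\langle #1, #2 \rangle}

\title{Dynamic Smith Forms and Integral Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of maintaining the Smith normal form of an arbitrary
$n \times n$ integer matrix with $L$-bit entries. We give a Monte Carlo
algorithm that uses $\Ot(n^2 L)$ bit operations per rank-one update, and
another that uses $\Ot(n^{1.686} L)$ bit operations per change of a single
entry. It follows that the integral homology of a simplicial complex, torsion
included, can be maintained in subquadratic time per insertion or deletion of a
simplex. Over a polynomial ring the method is deterministic, and maintains the
Frobenius normal form of an arbitrary matrix over any field with the same
exponents. This answers a question of Frandsen and Sankowski, previously
settled for cyclic matrices.
\end{abstract}

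\maketitle

\section{Introduction}
\label{sec:intro}

Homology turns questions about shape into questions about matrices. Over a
field, what we need to know about a boundary matrix is its rank. Over the
integers we need its Smith normal form, which detects torsion and determines
the Betti numbers over every field at once.

Often the shape does not hold still. Suppose, for instance, that we explore a
family of 2-complexes by adding and removing one triangle at a time, and want
the first homology group after each step. Only three matrix entries change, so
it seems wasteful to begin again. Over a field there is no need to: the rank
and determinant of an $n \times n$ matrix can be maintained in $O(n^{1.407})$
field operations per changed entry~\cite{San04,San07,BNS}.

Over the integers these algorithms are of little help. The determinant alone
can have more than $n$ bits, and Chinese remaindering multiplies the cost
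accordingly. That is slower than computing the Smith form of a nonsingular
matrix from scratch, which Birmpilis, Labahn and Storjohann~\cite{BLS} do in
matrix multiplication time. Nor can we watch a few primes chosen in advance,
since the primes in the torsion can be exponentially large and can change at
every step. We know of no earlier dynamic algorithm that is polynomially
faster than recomputation for the Smith form, or even for the exact
determinant.

The problem has a polynomial counterpart. The Smith form of $xI - A$ is
equivalent to the Frobenius normal form of~$A$, and gives its characteristic
and minimal polynomials. Frandsen and Sankowski~\cite{FS} maintain this form
under rank-one updates in randomized time $O(d n^2 \log n)$, where the number
$d$ of invariant factors may be as large as~$n$. They prove an $\Omega(n^2)$
lower bound for maintaining the characteristic polynomial under such updates,
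and ask whether entry updates can be done in subquadratic time. Van den Brand,
Karczmarz and Patel~\cite{BKP} recently gave a Monte Carlo algorithm with
$O(n^{1.58})$ operations per entry update, provided that the matrix stays
cyclic ($d = 1$). They leave general matrices open.

We treat the two problems together, with no hypothesis on the matrix. In the
following summary $\omega < 2.372$ is an exponent for matrix multiplication,
so that $(\omega+1)/2 < 1.686$. All bounds are worst-case.
\begin{itemize}
\item
The Smith form and determinant of an integer matrix with $L$-bit entries can be
maintained by a Monte Carlo algorithm in $\Ot(n^2 L)$ bit operations per
rank-one update (Theorem~\ref{thm:smith}), or $\Ot(n^{(\omega+1)/2} L)$ per
entry update (Theorem~\ref{thm:entry}).
\item
The integral homology of a complex with at most $n$ simplices can likewise be
maintained in $\Ot(n^{(\omega+1)/2})$ bit operations per insertion or deletion
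(Corollary~\ref{cor:homology}).
\item
The Frobenius form of a matrix over any field, with a similarity transformation
and its inverse, can be maintained deterministically in $\Ot(n^2)$ field
operations per rank-one update (Theorem~\ref{thm:frobenius}). The form alone
costs $\Ot(n^{(\omega+1)/2})$ per entry update (Theorem~\ref{thm:entry}).
\end{itemize}
The quadratic bound for the Frobenius form matches the lower bound
of~\cite{FS} up to logarithms. For entry updates on matrices that remain
cyclic, the exponent of~\cite{BKP} is better than ours.

The method rests on a duality. For a nonsingular integer matrix~$B$, the
fractional part of $B^{-1}$ pairs the cokernel of~$B$ (homology) with the
cokernel of~$B\tr$ (cohomology). We keep dual coordinates on the two groups.
The Sherman--Morrison formula carries these coordinates through an update, at
the price of one redundant cyclic group on each side. A sweep of greatest
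common divisors removes the redundancy in homology, and the same sweep applied
to the dual removes it in cohomology. Both take nearly linear time per vector.

For the Frobenius form this is all we need. For integer matrices the formula
also asks for the \emph{integer} part of $B^{-1}$, which can be enormous when
$B$ is ill-conditioned. We recover it from $O(\log n)$ random perturbations
of~$B$, of geometrically increasing rank. As a by-product, we can solve a
linear system with the current matrix exactly in $\Ot(n^2L)$ bit operations,
which in general is the size of the answer.

\subsection{Outline of paper}

Section~\ref{sec:algebra} contains the algebra, for integers and polynomials
together. We set up dual coordinates in~\ref{subsec:charts}, describe the sweep
in~\ref{subsec:trim}, and prove the update theorem in~\ref{subsec:update}.

Section~\ref{sec:algorithms} turns this into algorithms for rank-one updates.
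The Frobenius form is treated in~\ref{subsec:frobenius}, nonsingular integer
matrices in \ref{subsec:conditioning}--\ref{subsec:init}, and singular ones
in~\ref{subsec:singular}.

In Section~\ref{sec:optimizations} we postpone most of the work of an update,
which gives the subquadratic bounds and the application to homology.

\section{Algebra}
\label{sec:algebra}

\subsection{Coefficients}
\label{subsec:coeffs}

The ring $R$ is either $\Zz$ or $\kk[x]$ for a field~$\kk$, and $K$ is its
field of fractions. The length $\len a$ of a nonzero element is $\log_2 |a|$ or
$\deg a$. An `operation' is a bit operation in the first case and an operation
in~$\kk$ in the second. Multiplication, division with remainder and extended
gcd on operands of length at most $N \geq 1$ take $\Ot(N)$
operations~\cite{GG}, where $\Ot$ hides polylogarithmic factors.

We fix $\omega > 2$ such that $n \times n$ matrices can be multiplied in
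$O(n^\omega)$ arithmetic operations. One may take $\omega <
2.372$~\cite{ADWXXZ}. We write $\sigma_1(A) \mid \sigma_2(A) \mid \cdots$ for
the diagonal entries of the Smith form of~$A$.

The following tool is due to Storjohann and Mulders~\cite{SM}. We include its
short proof.

\begin{Lemma}
\label{lem:gcd}
Given $s \neq 0$ and residues $a,b$ modulo~$s$, we can find $e, c \in R$ in
$\Ot(1 + \len s)$ operations such that $e$ is coprime to~$s$ and
$ea + cb \equiv \gcd(a,b,s) \pmod s$.
\end{Lemma}

\begin{proof}
Put $g = \gcd(a,b,s)$, and let $c_0$ be the largest divisor of $s/g$ coprime to
$a/g$. To compute it, raise $a/g$ to a power exceeding $\len s$ modulo $s/g$,
take the gcd with $s/g$, and divide $s/g$ by the result. Each prime factor of
$s/g$ divides exactly one of $a/g$ and $c_0 b/g$. Hence $a' = a + c_0 b$
satisfies $\gcd(a',s) = g$.

Now find $f$ with $fa' \equiv g \pmod s$. Then $f$ is coprime to $s/g$, so the
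same construction applied to $(f, s/g, s)$ gives $e = f + c_1 s/g$ coprime
to~$s$. We still have $ea' \equiv g$, and we take $c = ec_0$.
\end{proof}

\subsection{Dual coordinates}
\label{subsec:charts}

A \textbf{tower} is a sequence $s = (s_1, \dots, s_d)$ of nonzero elements
of~$R$ with $s_1 \mid s_2 \mid \dots \mid s_d$. It defines a module with a
symmetric pairing,
\[
G(s) = \bigoplus_{i=1}^d R/(s_i),
\qquad
\lk{g^*}{g} = \sum_{i=1}^d \frac{g_i^* g_i}{s_i} \in K/R .
\]
We write $|s| = s_1 \cdots s_d$. The \textbf{order} of an element of $G(s)$ is
a generator of its annihilator. Orders, and the product $|s|$, are understood
up to units.

We discard units from a tower as soon as they appear, so that $d \leq \len|s|$.
A pairing can be evaluated in $\Ot(1 + \len|s|)$ operations, by adding its terms
from left to right: the $i$-th partial sum has denominator~$s_i$.

Let $B \in R^{n \times n}$ be nonsingular. A \textbf{chart} of~$B$ is a
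tower~$s$ together with $R$-linear maps $\pi, \pi^* : R^n \to G(s)$ such that
\begin{equation}
a\tr B^{-1} b \equiv \lk{\pi^* a}{\pi b} \pmod R
\qquad \text{for all } a, b \in R^n.
\label{eqn:chart}
\end{equation}
We think of $b$ as a chain and $a$ as a cochain. The chart is \textbf{minimal}
if $|s| = \det B$. A minimal chart is the same thing as an outer product
adjoint formula in the sense of Storjohann~\cite{St15}. Exchanging $\pi$
and~$\pi^*$ turns a chart of~$B$ into a chart of~$B\tr$.

\begin{Proposition}
\label{prop:minimal}
In a minimal chart, $\pi$ induces an isomorphism $\Cok B \to G(s)$. In
particular, the $s_i$ are the nonunit entries of the Smith form of~$B$.
\end{Proposition}

\begin{proof}
If $\pi b = 0$ then $B^{-1}b \in R^n$ by~\eqref{eqn:chart}. Thus $\Ker\pi
\subseteq \Img B$, and $\Cok B$ is a quotient of the submodule $\Img\pi$
of~$G(s)$. But $\Cok B$ and $G(s)$ have the same composition length, namely
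the number of prime factors of $\det B$ counted with multiplicity. So
$\Img \pi = G(s)$ and $\Ker \pi = \Img B$.
\end{proof}

\begin{Example}
We will follow one small example through this section. Take a wedge of two
projective planes, and reattach the second 2-cell so that it also runs once
around the first 1-cell. The boundary matrix changes from
\[
B = \begin{pmatrix} 2 & 0 \\ 0 & 2 \end{pmatrix}
\qquad\text{to}\qquad
B' = B + e_1 e_2\tr = \begin{pmatrix} 2 & 1 \\ 0 & 2 \end{pmatrix}.
\]
A minimal chart of~$B$ has $s = (2,2)$, with $\pi$ and $\pi^*$ both given by
reduction modulo~2. The determinant does not notice the change, but $\Hgr_1$
passes from $\Zz/2 \oplus \Zz/2$ to $\Zz/4$.
\end{Example}

\subsection{Trimming}
\label{subsec:trim}

Dividing out an element $w \in G(s)$ on one side of the pairing corresponds to
restricting to
$w^\perp = \{ g^* : \lk{g^*}{w} = 0 \}$
on the other. We can do both in nearly linear time, without factoring anything.

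\begin{Proposition}
\label{prop:trim}
Given a tower~$s$ and an element $w \in G(s)$ of order~$t$, we can construct a
tower~$s'$ with $|s'| = |s|/t$, and $R$-linear maps
$\varphi : G(s) \to G(s')$ and $\varphi^* : w^\perp \to G(s')$, such that
\[
\lk{\varphi^* g^*}{\varphi g} = \lk{g^*}{g}
\qquad \text{for all } g^* \in w^\perp,\ g \in G(s).
\]
The construction, and each evaluation of $\varphi$ or~$\varphi^*$, takes
$\Ot(1 + \len|s|)$ operations.
\end{Proposition}

\begin{proof}
We may assume $d \geq 1$. First we simplify~$w$ by changes of coordinates that
preserve the pairing. For adjacent indices $i,j$, put $\rho = 1$ if $j = i+1$
and $\rho = s_i/s_j$ if $j = i-1$. Put $\rho^* = \rho s_j/s_i$, which lies
in~$R$. Multiplication by~$\rho$ is well defined from $R/(s_j)$ to $R/(s_i)$,
and multiplication by~$\rho^*$ is well defined in the other direction. Obtain
$e,c$ from Lemma~\ref{lem:gcd} applied to $(w_i, \rho w_j, s_i)$. The
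\textbf{move} $(i,j)$ acts on the two sides by
\[
g_i \mapsto e g_i + c\rho g_j,
\qquad\qquad
(g_i^*,\, g_j^*) \mapsto (e^{-1} g_i^*,\; g_j^* - c\rho^* e^{-1} g_i^*),
\]
where $e^{-1}$ is taken modulo~$s_i$ and all other coordinates are unchanged.
Both maps are automorphisms, and together they preserve the pairing because
$\rho/s_i = \rho^*/s_j$. The move replaces $w_i$ by $\gcd(w_i, \rho w_j, s_i)$.
We use this divisor of~$s_i$ as the representative of the new~$w_i$.

Begin by scaling $g_d$ by a unit, and $g_d^*$ by its inverse, so that $w_d \mid
s_d$. This is Lemma~\ref{lem:gcd} with $b = 0$. Sweep downwards with the moves
$(i,i+1)$ for $i = d-1, \dots, 1$. Now $w_i \mid s_i$ for all~$i$, and
$w_1 \mid \dots \mid w_d$. Next sweep upwards with the moves $(i+1,i)$ for
$i = 1, \dots, d-1$. Such a move replaces $w_{i+1}$ by
$\gcd(w_{i+1}, w_i s_{i+1}/s_i)$. Both arguments are multiples of the
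current~$w_i$, since that divides the value of $w_i$ after the first sweep. So
at the end,
\[
r_i = w_{i+1}/w_i \in R
\qquad\text{and}\qquad
r_i s_i \mid s_{i+1}
\qquad (1 \leq i < d).
\]
In particular each $s_i/w_i$ divides the next, and so $t = s_d/w_d$.

Define $s_1' = w_1$ and $s'_{i+1} = r_i s_i$. Then $s_i' \mid s_i$ for all~$i$,
and $s_i \mid s'_{i+1}$ for $i<d$. Hence $s'$ is a tower, and
$|s'| = w_d s_1 \cdots s_{d-1} = |s|/t$. In the new coordinates, define
$\varphi g = h$ by
\begin{equation}
h_1 = g_1, \qquad h_{i+1} = g_{i+1} - r_i g_i .
\label{eqn:forward}
\end{equation}
Each $h_i$ is well defined modulo~$s_i'$.

For $g^* \in w^\perp$, define $\theta_d, \dots, \theta_1 \in K/R$ by
\begin{equation}
\theta_d = g_d^*/s_d, \qquad \theta_i = g_i^*/s_i + r_i\theta_{i+1}.
\label{eqn:backward}
\end{equation}
If $g, h \in R^d$ are related by~\eqref{eqn:forward}, then summation by parts
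gives $\sum_i \theta_i h_i = \lk{g^*}{g}$. Taking $g = w$, for which
$h = (w_1, 0, \dots, 0)$, we find $s_1'\theta_1 = 0$. If $s_i'\theta_i = 0$
then $s_i\theta_i = 0$, and multiplying~\eqref{eqn:backward} by~$s_i$ gives
$s'_{i+1}\theta_{i+1} = 0$. Thus $\theta_i = h_i^*/s_i'$ for a unique
$h^* \in G(s')$, and $\varphi^* g^* = h^*$ has the required property.

The sweeps and both recurrences use a bounded number of steps for each adjacent
pair $i, i+1$, each on operands of length $O(\len s_{i+1})$. Summing over~$i$
gives the stated cost.
\end{proof}

\subsection{Rank-one updates}
\label{subsec:update}

Suppose that $B$ and $B' = B + uv\tr$ are nonsingular, where $u,v \in R^n$.
Write $D = \det B$ and $D' = \det B'$, and define
\[
y(b) = v\tr \adj(B)\, b, \qquad y^*(a) = a\tr \adj(B)\, u .
\]
Then $D' = D + y(u)$, and the Sherman--Morrison formula reads
\begin{equation}
a\tr B'^{-1} b = a\tr B^{-1} b - \frac{y^*(a)\, y(b)}{DD'} .
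\label{eqn:sm}
\end{equation}
Two special cases will be useful:
\begin{equation}
v\tr B'^{-1} b = y(b)/D', \qquad a\tr B'^{-1} u = y^*(a)/D'.
\label{eqn:special}
\end{equation}

\begin{Theorem}
\label{thm:update}
Let $(s,\pi,\pi^*)$ be a minimal chart of~$B$. From $s$, $D$, $D'$, $\pi u$ and
$\pi^* v$ alone, we can construct a tower~$s'$ and procedures $\Phi, \Phi^*$
such that
\[
\pi' b = \Phi\bigl(\pi b,\ y(b) \bmod DD'\bigr),
\qquad
\pi'^* a = \Phi^*\bigl(\pi^* a,\ y^*(a) \bmod DD'\bigr)
\]
define a minimal chart $(s', \pi', \pi'^*)$ of~$B'$. The construction, and each
call to $\Phi$ or~$\Phi^*$, takes $\Ot(1 + \len DD')$ operations.
\end{Theorem}

\begin{proof}
Since $s_d \mid D$, the sequence $\hat s = (s_1, \dots, s_d, DD')$ is a tower.
By~\eqref{eqn:sm}, the maps
\[
\hat\pi b = (\pi b,\ y(b)), \qquad \hat\pi^* a = (\pi^* a,\ -y^*(a))
\]
form a chart of~$B'$. It is too large by a factor of~$D^2$, as
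$|\hat s| = D^2D'$. Consider the elements
\[
w = (\pi u,\ D'), \qquad w^* = (\pi^* v,\ -D')
\]
of $G(\hat s)$. Both have order~$D$, because their last coordinates do and $D$
annihilates $G(s)$. Using~\eqref{eqn:chart} we compute, in $K/R$,
\begin{align*}
\lk{\hat\pi^* a}{w} &= y^*(a)/D - y^*(a)/D = 0, \\
\lk{w^*}{\hat\pi b} &= y(b)/D - y(b)/D = 0, \\
\lk{w^*}{w} &= y(u)/D - D'/D = 0 .
\end{align*}

Apply Proposition~\ref{prop:trim} to~$w$, obtaining
$(s^\circ, \varphi, \varphi^*)$. By the first identity,
$(s^\circ, \varphi\hat\pi, \varphi^*\hat\pi^*)$ is a chart of~$B'$, and it has
$|s^\circ| = DD'$. By the third, $w^\circ = \varphi^* w^*$ is defined. It is
annihilated by~$D$, and its pairing with $\varphi(0,\dots,0,1)$ is $-1/D$, so
its order is exactly~$D$. By the second identity, the image of
$\varphi\hat\pi$ is orthogonal to~$w^\circ$.

Since the pairing is symmetric, we may now exchange chains with cochains and
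apply Proposition~\ref{prop:trim} again, this time to~$w^\circ$. We obtain
$(s', \psi, \psi^*)$ with $|s'| = D'$, and
\[
\pi' = \psi^* \varphi\, \hat\pi, \qquad \pi'^* = \psi\, \varphi^* \hat\pi^*
\]
is the required chart.
\end{proof}

\begin{Example}
In our example $D = D' = 4$, $y(b) = 2b_2$ and $y^*(a) = 2a_1$. We have
$w = (1,0,4)$ and $w^* = (0,1,-4)$. With the simplest choices of $e$ and~$c$,
the sweeps bring $w$ to $(1,1,4)$, and $w^\circ = (1,-2)$. The three charts
of~$B'$ are as follows.
\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & tower & chain $b$ & cochain $a$ \\
\hline
before trimming & $(2,2,16)$ & $(b_1,\ b_2,\ 2b_2)$ & $(a_1,\ a_2,\ -2a_1)$ \\
\hline
trimmed once & $(2,8)$ & $(b_2,\ 4b_1 - 2b_2)$ & $(a_2 - a_1,\ -a_1)$ \\
\hline
trimmed twice & $(4)$ & $2b_1 + b_2$ & $2a_2 - a_1$ \\
\hline
\end{tabular}
\end{center}
\medskip
In each row the pairing is $a_1b_1/2 - a_1b_2/4 + a_2b_2/2$ modulo~1.
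\end{Example}

\section{Matrix Algorithms}
\label{sec:algorithms}

\subsection{Records and patches}
\label{subsec:records}

Theorem~\ref{thm:update} treats each vector separately from the others, and we
want our data structures to keep this feature. A \textbf{local scheme of
weight~$N$} stores a header, together with a chain record and a cochain record
for each standard basis vector~$e_j$. It has three properties.
\begin{enumerate}
\item
The chain or cochain record of any input vector can be formed from the stored
records, as a linear combination, in $\Ot(N)$ operations per nonzero
coordinate.
\item
Given the header, the chain record of~$u$ and the cochain record of~$v$, we can
compute in $\Ot(N)$ operations the header after the update by $uv\tr$, and a
procedure called a \textbf{patch}.
\item
The patch brings any one stored record up to date in $\Ot(N)$ operations,
without consulting the others.
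\end{enumerate}
A local scheme handles a rank-one update in $\Ot(nN)$ operations, by patching
all $2n$ records.

The obvious records are $\pi b$ and $\pi^* a$. There is one difficulty. They
determine $v\tr B^{-1}b$ only modulo~$R$, whereas to compute $y(b)$ we want it
exactly.

\subsection{Frobenius forms}
\label{subsec:frobenius}

For $B = xI - A$ the difficulty disappears. If $a,b \in \kk^n$, then
\begin{equation}
a\tr B^{-1} b = \sum_{j \geq 0} (a\tr A^j b)\, x^{-j-1}
\label{eqn:series}
\end{equation}
has no polynomial part, so it is determined by its class in $K/R$.

\begin{Theorem}
\label{thm:frobenius}
Let $A \in \kk^{n \times n}$ be arbitrary. After $\Ot(n^\omega)$ operations of
preprocessing, we can deterministically maintain the Frobenius form~$F$
of~$A$, and matrices $T, T^{-1}$ with $A = T^{-1}FT$, in $\Ot(n^2)$ operations
per rank-one update.
\end{Theorem}

\begin{proof}
We keep a minimal chart of $B = xI - A$. The header is~$s$, scaled to be monic,
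together with $D = \det B$. The records are $\pi e_j$ and $\pi^* e_j$. Adding
$uv\tr$ to~$A$ adds $(-u)v\tr$ to~$B$, and both determinants have degree~$n$.
By~\eqref{eqn:series}, each of $D'$, $y(e_j)$ and $y^*(e_j)$ is obtained from
one pairing. So Theorem~\ref{thm:update} gives a local scheme of weight~$n$.

It remains to translate between charts and similarities. Identify $G(s)$ with
$\kk^n$ using the monomial basis in each summand. By
Proposition~\ref{prop:minimal}, multiplication by~$x$ has matrix~$F$. Let $T$
have columns $\pi e_j$. Since $\pi B = 0$, we have $TA = FT$. Let
$\res : K/R \to \kk$ take the coefficient of~$x^{-1}$ in the expansion at
infinity. By \eqref{eqn:chart} and~\eqref{eqn:series} we have
$\res\lk{\pi^* e_i}{\pi e_j} = e_i\tr e_j$. Hence $T$ is invertible, and
\begin{equation}
e_i\tr T^{-1} g = \res \lk{\pi^* e_i}{g} \qquad \text{for all } g \in G(s).
\label{eqn:inverse}
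\end{equation}
In other words, row~$i$ of $T^{-1}$ lists the first $\deg s_l$ coefficients of
$(\pi^* e_i)_l/s_l$, for each~$l$. We pass between this row and $\pi^* e_i$, in
either direction, in $\Ot(n)$ operations by power series arithmetic.

Initially we obtain $F$ and~$T$ from Storjohann's deterministic
algorithm~\cite{St01}, which takes $\Ot(n^\omega)$ operations over any field.
Put $\pi e_j = Te_j$ and define $\pi^* e_i$ by~\eqref{eqn:inverse}. Then
$\res (x^l \lk{\pi^* e_i}{\pi e_j}) = e_i\tr A^l e_j$ for every $l \geq 0$.
Comparing with~\eqref{eqn:series}, we have a chart, and it is minimal.
\end{proof}

\subsection{Conditioning}
\label{subsec:conditioning}

For the rest of this section $R = \Zz$.

\begin{Notation}
Fix a constant~$c$. We assume that there are at most $n^c$ updates, and that
the entries of the current matrix and of all input vectors have at most $L$
bits. By a \textbf{Monte Carlo} algorithm we mean one that always respects its
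time bound and, with probability at least $1 - n^{-c}$, gives only correct
answers.

A \textbf{random} matrix has independent entries, uniform in
$\{0, \dots, \Lambda-1\}$. Here $\Lambda$ is even and is a sufficiently large
polynomial in~$nL$. We write $U^{(m)}$ for the first $m$ columns of~$U$. Norms
are Euclidean or operator norms.

Finally, $M = 2^\lambda \geq 4$, with $\lambda = O(L + \log n)$ an integer, is
an upper bound for $n\Lambda$, for the number of updates, for the norms of all
input vectors, and for $\|B\| + (n\Lambda)^2$ at all times. In particular, a
random matrix with at most $n$ rows and columns has norm at most~$M$.
\end{Notation}

The updates may depend on earlier answers. Indeed, all our answers are uniquely
determined by the input. The sequence of updates produced by correct answers is
therefore independent of our random choices, and it suffices to bound the
probability of error on that sequence.

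An integer matrix may have a very small singular value, but it cannot have many
of them, and a random perturbation of rank~$m$ removes the worst~$m$. The
second statement is the principle of additive preconditioning~\cite{Pan}. We
prove the version we need by the usual argument with distances from rows to
hyperplanes (see, for example,~\cite{SST}).

\begin{Lemma}
\label{lem:conditioning}
Suppose that at most $m \leq n$ singular values of the $n \times n$ matrix~$B$
are less than $\tau \in (0,1]$. Let $U,V$ be independent random $n \times m$
matrices. With probability at least $1 - 2n/\Lambda$, the matrix
$C = B + UV\tr$ is nonsingular and $\|C^{-1}\| \leq M^8/\tau$.
\end{Lemma}

\begin{proof}
We may assume $m \geq 1$. We use two observations.

(a) Let $\xi$ be a random vector with at most $n$ entries, and let $\alpha,
\nu$ be fixed. Then $|\alpha + \xi\tr\nu| \geq \|\nu\|/M$ with probability at
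least $1 - 1/\Lambda$. Indeed, some $|\nu_j| \geq \|\nu\|/\sqrt n \geq
2\|\nu\|/M$, and once the other entries are fixed at most one value of~$\xi_j$
violates the inequality.

(b) Let $S$ be square of size at most~$n$. Suppose that for each~$i$ there is a
unit vector~$\nu_i$, orthogonal to all rows except the $i$-th, with
$\|S\nu_i\| \geq \delta > 0$. Then $S^{-1}$ has columns $\nu_i/(S\nu_i)_i$, so
$\|S^{-1}\| \leq M/\delta$. When we use this, we choose $\nu_i$ as a function
of the other rows.

Let the columns of~$W$ be orthonormal right singular vectors for the $m$
smallest singular values of~$B$. The rows of $V\tr W$ are independent, so (a)
and~(b) give $\|(V\tr W)^{-1}\| \leq M^2$ with probability at least
$1 - m/\Lambda$. Fix such a~$V$. Write any vector as $z = z_1 + z_2$, with
$z_1$ in the column space of~$W$ and $z_2$ orthogonal to it. Then
\[
\|z_1\| \leq M^2\bigl(\|V\tr z\| + M\|z_2\|\bigr),
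\qquad
\tau\|z_2\| \leq \|Bz\| \leq \|Cz\| + M\|V\tr z\| .
\]
Consequently, whatever $U$ may be,
\begin{equation}
\tau\|z\| \leq M^5 \bigl(\|Cz\| + \|V\tr z\|\bigr).
\label{eqn:stacked}
\end{equation}

With $V$ fixed, the rows of~$C$ are independent. Let $\nu_i$ be a unit vector
orthogonal to all of them except the $i$-th. Applying (a) to row~$i$ of~$U$, we
get $\|C\nu_i\| \geq \|V\tr\nu_i\|/M$ for every~$i$, with probability at least
$1 - n/\Lambda$. Then \eqref{eqn:stacked} gives $\|C\nu_i\| \geq \tau/M^7$, and
(b) completes the proof.
\end{proof}

\subsection{Nonsingular integer matrices}
\label{subsec:integer}

Let $B$ be nonsingular, and choose independent random $n \times n$ matrices
$U,V$ once and for all. Put $m_0 = 0$ and $m_\ell = \min(2^{\ell-1}, n)$ for
$\ell = 1, \dots, h$, where $h$ is the first index with $m_h = n$. The matrix
at \textbf{level}~$\ell$ is
\[
B_\ell = B + U^{(m_\ell)} (V^{(m_\ell)})\tr .
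\]
Thus $B_0 = B$, and an update adds the same matrix $uv\tr$ at every level.

Since $|\det B| \geq 1$ and $\|B\| \leq M$, at most $m$ singular values of~$B$
are less than $M^{-n/(m+1)}$. By Lemma~\ref{lem:conditioning} and a union bound
we may assume that, at all levels and all times, $B_\ell$ is nonsingular and
\begin{equation}
\|B_\ell^{-1}\| \leq \kappa_\ell,
\qquad\text{where}\quad
\kappa_\ell = M^{8 + \lceil n/(m_\ell+1) \rceil}.
\label{eqn:kappa}
\end{equation}
If this fails, the algorithm may answer incorrectly; we stop it if it meets an
undefined step or reaches its time bound. Note that
$\kappa_0 \geq \dots \geq \kappa_h \geq M^9$.

Write $B_{\ell+1} = B_\ell + U_\ell V_\ell\tr$, where $U_\ell$ and $V_\ell$
consist of the new columns. Define
\[
P_\ell = B_\ell^{-1} U_\ell, \quad Q_\ell = V_\ell\tr B_{\ell+1}^{-1}
\quad (\ell < h),
\qquad\qquad
P_h = I, \quad Q_h = B_h^{-1}.
\]
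Then
\begin{equation}
B_\ell^{-1} = B_{\ell+1}^{-1} + P_\ell Q_\ell \quad (\ell < h),
\qquad\qquad
B_h^{-1} = P_h Q_h .
\label{eqn:ladder}
\end{equation}
The product $P_\ell Q_\ell$ has inner dimension at most $m_\ell + 1$, and both
factors have norm at most $M\kappa_\ell$. The point of the construction is
that
\begin{equation}
(m_\ell + 1)\log\kappa_\ell = O(n\lambda),
\label{eqn:balance}
\end{equation}
so that high precision is needed only where there are few numbers to store.

We keep approximations $\tilde P_\ell, \tilde Q_\ell$ whose entries are integer
multiples of $\varepsilon_\ell = \kappa_\ell^{-3}$, with $\tilde P_h = I$. To
state their accuracy, write $Q_\ell = WC^{-1}$, where $(W,C)$ is
$(V_\ell\tr, B_{\ell+1})$ or $(I, B_h)$. We require that after $t$ updates
\begin{equation}
\|\tilde Q_\ell\, C - W\| \leq (M^3 + tM^2)\,\varepsilon_\ell .
\label{eqn:residual}
\end{equation}
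For $\ell < h$ we require the same of $\tilde P_\ell\tr$, with
$(W,C) = (U_\ell\tr, B_\ell\tr)$.

We also keep a minimal chart of each~$B_\ell$, with maps $\pi_\ell,
\pi_\ell^*$. The header lists their towers and the determinants
$D_\ell = \det B_\ell$. The chain record of~$b$ and the cochain record of~$a$
are
\[
\bigl(\pi_\ell b,\ \tilde Q_\ell b\bigr)_{0 \leq \ell \leq h}
\qquad\text{and}\qquad
\bigl(\pi^*_\ell a,\ a\tr \tilde P_\ell\bigr)_{0 \leq \ell \leq h} .
\]
Each tower has at most $n$ terms and $|D_\ell| \leq M^n$. Together
with~\eqref{eqn:balance}, this shows that a record has $\Ot(nL)$ bits and that
property~(1) holds with weight~$nL$. Linear combinations of records are formed
without rounding.

\begin{Proposition}
\label{prop:query}
From the header and the records of $a$ and~$b$, we can compute all the rational
numbers $a\tr B_\ell^{-1} b$ exactly, in $\Ot(nL)$ operations.
\end{Proposition}

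\begin{proof}
The bound in~\eqref{eqn:residual} is at most $M^4\varepsilon_\ell$. So
by~\eqref{eqn:kappa}, the matrices $\tilde P_\ell$ and $\tilde Q_\ell$ are
within $M^4\kappa_\ell^{-2}$ of $P_\ell$ and~$Q_\ell$. It follows that
\[
\bigl| (a\tr\tilde P_\ell)(\tilde Q_\ell b) - a\tr P_\ell Q_\ell b \bigr|
\leq M^2 \cdot 3 M\kappa_\ell \cdot M^4\kappa_\ell^{-2}
= 3M^7/\kappa_\ell < 1/2 .
\]
Work downwards from $\ell = h$. By~\eqref{eqn:ladder}, the exact value at level
$\ell+1$ and one inner product give $a\tr B_\ell^{-1} b$ with error less
than~$1/2$. The chart gives the same number modulo~1, and the two together
determine it. The inner product costs $\Ot(n\lambda)$
by~\eqref{eqn:balance}, and the rational numbers have $O(n\lambda)$ bits.
\end{proof}

\begin{Proposition}
\label{prop:local}
These data form a local scheme of weight~$nL$. An update that would make $B$
singular is detected in step~(2), and can be refused.
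\end{Proposition}

\begin{proof}
Write $y_\ell, y_\ell^*$ for the functions of Section~\ref{subsec:update} at
level~$\ell$. From the records of $u$ and~$v$, Proposition~\ref{prop:query}
gives $D_\ell' = D_\ell + y_\ell(u)$. If $D_0' = 0$ we refuse the update.
Otherwise Theorem~\ref{thm:update} gives the new towers and procedures
$\Phi_\ell, \Phi_\ell^*$. The patch stores these, the two headers, and the old
records of $u$ and~$v$. It acts on chain records by
Algorithm~\ref{alg:patch}.

\begin{algorithm}
\caption{Patching the chain record of $e_j$.}
\label{alg:patch}
\begin{algorithmic}
  \STATE compute $y_0(e_j), \dots, y_h(e_j)$ by Proposition~\ref{prop:query}
  \FOR{$\ell = 0$ to $h$}
    \STATE $\pi_\ell e_j \leftarrow
       \Phi_\ell(\pi_\ell e_j,\ y_\ell(e_j) \bmod D_\ell D_\ell')$
    \STATE $k \leftarrow \min(\ell+1, h)$
    \STATE $\gamma \leftarrow y_k(e_j)/D_k'$, rounded to a multiple of
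       $\varepsilon_\ell \kappa_\ell^{-2}$
    \STATE $\tilde Q_\ell e_j \leftarrow
       \tilde Q_\ell e_j - \gamma\, \tilde Q_\ell u$, rounded to the nearest
       multiples of $\varepsilon_\ell$
  \ENDFOR
\end{algorithmic}
\end{algorithm}

We check~\eqref{eqn:residual}. Here $C = B_k$; put $C' = C + uv\tr$.
By~\eqref{eqn:special}, the number $\gamma$ approximates $v\tr C'^{-1}e_j$. The
entries of $\tilde Q_\ell u$ are at most $2M^2\kappa_\ell \leq
\kappa_\ell^2/2$ in absolute value. So the patched columns form the matrix
\[
\tilde Q_\ell' = \tilde Q_\ell\,(I - uv\tr C'^{-1}) + E,
\]
where the entries of~$E$ are at most~$\varepsilon_\ell$ in absolute value.
Multiplying by~$C'$, we find
\[
\tilde Q_\ell'\, C' - W = (\tilde Q_\ell\, C - W) + EC',
\qquad
\|EC'\| \leq M^2\varepsilon_\ell,
\]
as required.

By~\eqref{eqn:kappa} we have $|v\tr C'^{-1}e_j| \leq M\kappa_\ell$. So $\gamma$
has $O(\log\kappa_\ell)$ bits, and the last line of the algorithm costs
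$\Ot(n\lambda)$ by~\eqref{eqn:balance}. The other lines have the same bound.

Cochain records are treated by transposition. We apply $\Phi_\ell^*$, and for
$\ell<h$ we subtract $y_\ell^*(e_j)/D_\ell'$ times $v\tr\tilde P_\ell$ from
$e_j\tr \tilde P_\ell$, with the same rounding.
\end{proof}

\begin{Remark}
Earlier rounding errors are carried along in the residual without being
amplified. Backward error analysis of this kind is used for approximate inverse
maintenance in~\cite{GPV}. Here it is especially simple, because the charts
supply every multiplier exactly.
\end{Remark}

\subsection{Initialization}
\label{subsec:init}

We use two results of Birmpilis, Labahn and Storjohann. Let $C \in \Zz^{n \times
n}$ be nonsingular, with entries of $O(\lambda)$ bits, where
$\lambda \geq \log_2 n$. Each of the following can be done by a Las Vegas
algorithm in $\Ot(n^\omega\lambda)$ operations.
\begin{itemize}
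\item
Compute an outer product adjoint formula for~$C$, that is, a minimal chart
\cite[Section~9]{BLS}.
\item
Choose a modulus~$X$ coprime to $\det C$ with $\log X = \Theta(\lambda)$, and
compute $C^{-1}Y \bmod X^k$, where $Y$ is an $n \times m$ matrix of residues
modulo~$X^k$ and $mk = O(n)$ \cite[Section~3]{BLS}.
\end{itemize}
In~\cite{BLS} the size of~$X$ is tied to the entries of~$C$; multiplying $C$
and~$Y$ by~$2^\lambda$ gives the form stated here. Logarithmically many
repetitions make the failure probability inverse polynomial.

The first result provides the charts, and each~$D_\ell$ up to sign. We find the
sign by computing the determinant modulo a small random odd prime that does not
divide it. It remains to find the approximations.

\begin{Proposition}
\label{prop:init}
Matrices $\tilde P_\ell, \tilde Q_\ell$ satisfying~\eqref{eqn:residual} with
$t = 0$ can be computed in $\Ot(n^\omega L)$ operations.
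\end{Proposition}

\begin{proof}
By transposition it is enough to treat $Q_\ell = WC^{-1}$. Put
$q = 1/\varepsilon_\ell$, a power of two. We approximate the fractional part of
$qWC^{-1}$, and then solve for its integer part.

A minimal chart of~$C$ gives $C^{-1} \equiv \sum_i p_i^* p_i\tr / s_i$
modulo~1, where $p_i, p_i^* \in \Zz^n$ have entries in $[0,s_i)$. Expand
$p_i^* = \sum_k M^k c_{ik}$ in base~$M$. Since $|s| \leq M^n$ and the tower has
at most $n$ terms, there are at most $2n$ pairs $(i,k)$. Writing $\{\cdot\}$
for the entrywise fractional part, we have
\[
qWC^{-1} \equiv \sum_{i,k} (Wc_{ik})\, \{ qM^k p_i/s_i \}\tr \pmod 1 .
\]
The vectors in braces can be read off, to accuracy~$M^{-8}$, from the base-$M$
expansions of $(qp_i \bmod s_i)/s_i$. This takes $\Ot(n^2\lambda)$ operations
in all. Evaluating the sum then takes two matrix products, with dimensions
$O(n)$ and entries of $O(\lambda)$ bits. The entries of $Wc_{ik}$ are at
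most~$M^3$, so the error in each entry of the sum is at most
$2nM^{-5} \leq M^{-3}$. Reducing modulo~1, we obtain a matrix~$\Theta$ with
entries in $[0,1)$ such that
\[
qWC^{-1} = Z + \Theta + \Delta,
\]
where $Z$ is an integer matrix, as yet unknown, and the entries of~$\Delta$ are
at most~$M^{-3}$ in absolute value.

The matrix $E = qW - ZC = \Theta C + \Delta C$ is integral, and
$\|\Delta C\| \leq 1/M < 1/2$. So we can find~$E$ by rounding~$\Theta C$.
Moreover $\|E\| \leq 2nM \leq M^3$.

Finally, $Z = (qW - E)C^{-1}$ has at most $m_\ell + 1$ rows, with entries of
$O(\log\kappa_\ell)$ bits. By~\eqref{eqn:balance}, the second result quoted
above, applied to~$C\tr$, computes $Z$ modulo a number large enough to
determine it. Take $\tilde Q_\ell = \varepsilon_\ell Z$. Its residual is
$-\varepsilon_\ell E$.
\end{proof}

Propositions \ref{prop:query}, \ref{prop:local} and~\ref{prop:init} combine to
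give the following.

\begin{Theorem}
\label{thm:nonsingular}
There is a Monte Carlo algorithm which maintains the Smith form and determinant
of a nonsingular integer matrix~$B$ in $\Ot(n^2L)$ operations per rank-one
update, after $\Ot(n^\omega L)$ preprocessing. It refuses updates that would
make $B$ singular. At any time it returns an exact entry of~$B^{-1}$ in
$\Ot(nL)$ operations, and the exact vector $B^{-1}b$ in $\Ot(n^2L)$
operations.
\qed
\end{Theorem}

\subsection{Singular matrices}
\label{subsec:singular}

Boundary matrices are usually singular. Let $A$ be any integer matrix, padded
with zeros to be $n \times n$. Choose fresh random $n \times n$ matrices $U,V$,
and put
\[
A_k = A + U^{(k)}(V^{(k)})\tr .
\]
If $k$ is less than the corank of~$A$, then $A_k$ is singular. Otherwise it is
nonsingular with probability at least $1 - 2n/\Lambda$, by
Lemma~\ref{lem:conditioning} with $\tau$ sufficiently small. Reading invariant
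factors from such perturbations is an idea of Eberly, Giesbrecht and
Villard~\cite{EGV}. We need the following form of it.

\begin{Proposition}
\label{prop:gcd}
Let $A$ have rank~$r$, and put $k = n-r$. Then $\sigma_i(A)$ divides
$\sigma_{i+k}(A_k)$ for all $i \leq r$. For each prime~$p$, with probability at
least $1/16$ the two have the same $p$-adic valuation for all $i \leq r$.
\end{Proposition}

\begin{proof}
A positive integer~$q$ divides $\sigma_j(C)$ if and only if the image of~$C$ in
$(\Zz/q)^n$ can be generated by $j-1$ elements. Take $q = \sigma_i(A)$. The
image of~$A_k$ lies in the sum of the images of $A$ and~$U^{(k)}$, which is
generated by $i-1+k$ elements. A subgroup of a finite abelian group needs no
more generators than the group does. Hence $q \mid \sigma_{i+k}(A_k)$.

Choose unimodular $S,T$ with $SAT = \operatorname{diag}(\Sigma, 0)$, where
$\Sigma$ is $r \times r$. Let $\bar U$ and $\bar V$ be the last $k$ rows of
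$SU^{(k)}$ and $T\tr V^{(k)}$. Modulo~$p$, the columns of~$\bar U$ are the
images of independent random vectors under a surjective linear map. As
$\Lambda$ is even, a random entry takes any given residue with probability at
most~$1/2$. So a column of~$\bar U$ lies in a given subspace of codimension~$j$
with probability at most~$2^{-j}$. Therefore $\bar U$ is invertible modulo~$p$
with probability at least $\prod_{j \geq 1}(1 - 2^{-j}) > 1/4$. The same holds
independently for~$\bar V$.

Suppose both are invertible modulo~$p$. Over the localization $\Zz_{(p)}$ we
can use $\bar U$ and~$\bar V$ to clear the first $r$ rows of $SU^{(k)}$ and
$T\tr V^{(k)}$. The corresponding row and column operations leave
$\operatorname{diag}(\Sigma,0)$ unchanged. Thus $A_k$ is equivalent over
$\Zz_{(p)}$ to $\operatorname{diag}(\Sigma, \bar U\bar V\tr)$, and hence to
$\operatorname{diag}(I_k, \Sigma)$.
\end{proof}

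\begin{Theorem}
\label{thm:smith}
There is a Monte Carlo algorithm which maintains the Smith form and determinant
of an arbitrary $n \times n$ integer matrix in $\Ot(n^2L)$ operations per
rank-one update, after $\Ot(n^\omega L)$ preprocessing.
\end{Theorem}

\begin{proof}
We track the corank with a row of switches, as in Sankowski's algorithm for
rank~\cite{San07}. Let $J_k$ be the diagonal matrix with $k$ ones followed by
$n-k$ zeros, and apply Theorem~\ref{thm:nonsingular} to
\[
B = \begin{pmatrix} A & U & 0 \\ 0 & I & J_k \\ V\tr & 0 & I \end{pmatrix}.
\]
Block elimination shows that $B$ is equivalent over~$\Zz$ to
$\operatorname{diag}(A_k, I_{2n})$, with the same determinant. Changing $k$ by
one changes a single entry of~$B$.

By a union bound we may assume that, at all times, $A_k$ is nonsingular exactly
when $k$ is at least the corank of~$A$. Between updates we keep $k$ equal to
the corank, whose initial value we compute modulo a random prime. An update
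changes the corank by at most one. So we increase $k$ by one (unless $k = n$),
apply the update, and then decrease $k$ until it reaches zero or the decrease
is refused. This takes a bounded number of updates to~$B$. The determinant
of~$A$ is $\det B$ if $k = 0$, and zero otherwise.

Run $O(\log nL)$ independent copies of this procedure. For each $i \leq n-k$,
report the gcd of $\sigma_{i+k}(A_k)$ over the copies; all these gcds together
cost $\Ot(nL)$. By Proposition~\ref{prop:gcd}, the result is a multiple
of~$\sigma_i(A)$. It can be wrong only at the $O(n\lambda)$ primes dividing the
determinant in the first copy. Each further copy is right at any one of these
primes with probability at least $1/16$, independently of the other copies. A
union bound over the primes and the updates completes the proof.
\end{proof}

\section{Optimizations}
\label{sec:optimizations}

\subsection{Entry updates}
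\label{subsec:entry}

So far we have patched all $2n$ records after every update. When a single entry
changes, $u$ and~$v$ are multiples of basis vectors, and only two records are
read. The others can wait. Keeping a list of pending transformations is as old
as the product form of the inverse~\cite{DO}, and it applies to any local
scheme.

\begin{Theorem}
\label{thm:entry}
Under changes of single entries, with the same preprocessing times as before:
\begin{enumerate}
\item
the Smith form and determinant of an arbitrary $n \times n$ integer matrix can
be maintained by a Monte Carlo algorithm in $\Ot(n^{(\omega+1)/2}L)$ bit
operations per update;
\item
the Frobenius form of an arbitrary matrix in $\kk^{n \times n}$ can be
maintained deterministically in $\Ot(n^{(\omega+1)/2})$ field operations per
update.
\end{enumerate}
Both bounds are worst-case, and include listing all the invariant factors.
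\end{Theorem}

\begin{proof}
In each case we have a local scheme of weight~$N$, with $N = nL$ or $N = n$,
which can be initialized in $\Ot(n^{\omega-1}N)$ operations and whose header
contains the answer. For singular integer matrices we use the reduction in the
proof of Theorem~\ref{thm:smith}, which turns an entry update into a bounded
number of entry updates on each copy.

Leave the stored records as they were at initialization, and keep the current
header and a list of all patches so far. To process an update, copy the two
records it needs, run them through the list, and append the new patch. With
$O(t)$ patches in the list this costs $\Ot(tN)$.

We keep the list short by global rebuilding~\cite{Ov}. Divide time into phases
of $t$ updates, with $t$ even. During the first half of each phase we
initialize a new scheme for the matrix as it stood at the start of the phase,
spreading the work evenly. For this we keep a second copy of the matrix, which
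we bring up to date only between phases. During the second half we feed the
new scheme the updates of the current phase, two at a time. It has caught up by
the end of the phase, and it provides the answers during the next one. The
first phase is served by the preprocessing.

No scheme receives more than $2t$ patches, so each update costs
$\Ot(tN + n^{\omega-1}N/t)$. Take $t = 2\lceil n^{(\omega-1)/2} \rceil$.
\end{proof}

\begin{Remark}
A recent preprint~\cite{OA} gives the bound $9/4$ for the exponent of matrix
multiplication over the complex numbers, and hence in characteristic zero. With
that bound, our exponent becomes $13/8 + \epsilon$ over~$\Zz$ and over fields
of characteristic zero, for any $\epsilon > 0$. None of our proofs depends
on it.
\end{Remark}

\subsection{Homology}
\label{subsec:homology}

We return to the question of the introduction. A simplex may be inserted into a
complex when all its proper faces are present, and deleted when it is maximal.

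\begin{Corollary}
\label{cor:homology}
Let $X$ be a simplicial complex which has at most $n$ simplices at all times.
There is a Monte Carlo algorithm which, after $\Ot(n^\omega)$ preprocessing,
reports the ranks and torsion coefficients of all the groups $\Hgr_q(X;\Zz)$ in
$\Ot(n^{(\omega+1)/2})$ bit operations per insertion or deletion.
\end{Corollary}

\begin{proof}
The dimension of~$X$ is less than $\log_2(n+1)$. Give each simplex an unused
index in $\{1, \dots, n\}$ when it is inserted, and regard each boundary
map~$\partial_q$ as an $n \times n$ matrix whose unused rows and columns are
zero. Inserting or deleting a $q$-simplex changes at most $q+1$ entries
of~$\partial_q$, and nothing else. Apply Theorem~\ref{thm:entry} to each of
these $O(\log n)$ matrices. If $X$ has $n_q$ simplices of dimension~$q$, then
$\Hgr_q(X;\Zz)$ has rank $n_q - \rank\partial_q - \rank\partial_{q+1}$. Its
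torsion coefficients are the invariant factors of~$\partial_{q+1}$ that
exceed~1.
\end{proof}

By the universal coefficient theorem, the same output determines the integral
cohomology groups and the Betti numbers over every field.

\begin{Remark}
Inserting or deleting an edge of a graph changes at most four entries of its
reduced Laplacian. So Theorem~\ref{thm:entry} also maintains the exact number
of spanning trees and the sandpile group of a simple graph on $n$ vertices, in
$\Ot(n^{(\omega+1)/2})$ bit operations per edge.
\end{Remark}

\bigskip
{\bf Conclusion.} Torsion can be maintained in subquadratic time, just as rank
can, provided that we carry coordinates for homology and cohomology together.
Our bounds are asymptotic, and we have not implemented the algorithms. We do
not know whether the integer algorithm can be made deterministic, or whether
the exponent $(\omega+1)/2$ can be lowered to that of~\cite{BKP}.

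\begin{thebibliography}{99}

\bibitem{San04}
P.~Sankowski.
Dynamic transitive closure via dynamic matrix inverse.
In \emph{Proc.\ FOCS}, 2004.

\bibitem{San07}
P.~Sankowski.
Faster dynamic matchings and vertex connectivity.
In \emph{Proc.\ SODA}, 2007.

\bibitem{BNS}
J.~van den Brand, D.~Nanongkai, and T.~Saranurak.
Dynamic matrix inverse: improved algorithms and matching conditional lower
bounds.
In \emph{Proc.\ FOCS}, 2019. arXiv:1905.05067.

\bibitem{BLS}
S.~Birmpilis, G.~Labahn, and A.~Storjohann.
A fast algorithm for computing the Smith normal form with multipliers for a
nonsingular integer matrix.
\emph{Journal of Symbolic Computation}, 116, 2023. arXiv:2111.09949.

\bibitem{FS}
G.~S. Frandsen and P.~Sankowski.
Dynamic normal forms and dynamic characteristic polynomial.
\emph{Theoretical Computer Science}, 412, 2011.

\bibitem{BKP}
J.~van den Brand, A.~Karczmarz, and A.~Patel.
Dynamic distances without matrix inverse.
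arXiv:2610.28573, 2026.

\bibitem{GG}
J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}.
Cambridge University Press, third edition, 2013.

\bibitem{ADWXXZ}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In \emph{Proc.\ SODA}, 2025.

\bibitem{SM}
A.~Storjohann and T.~Mulders.
Fast algorithms for linear algebra modulo~$N$.
In \emph{Proc.\ ESA}, 1998.

\bibitem{St15}
A.~Storjohann.
On the complexity of inverting integer and polynomial matrices.
\emph{Computational Complexity}, 24, 2015.

\bibitem{St01}
A.~Storjohann.
Deterministic computation of the Frobenius form.
In \emph{Proc.\ FOCS}, 2001.

\bibitem{Pan}
V.~Y. Pan, D.~Ivolgin, B.~Murphy, R.~E. Rosholt, Y.~Tang, and X.~Yan.
Additive preconditioning for matrix computations.
\emph{Linear Algebra and its Applications}, 432, 2010.

\bibitem{SST}
A.~Sankar, D.~A. Spielman, and S.-H. Teng.
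Smoothed analysis of the condition numbers and growth factors of matrices.
\emph{SIAM Journal on Matrix Analysis and Applications}, 28, 2006.

\bibitem{GPV}
M.~Ghadiri, R.~Peng, and S.~S. Vempala.
The bit complexity of efficient continuous optimization.
In \emph{Proc.\ FOCS}, 2023. arXiv:2304.02124.

\bibitem{EGV}
W.~Eberly, M.~Giesbrecht, and G.~Villard.
On computing the determinant and Smith form of an integer matrix.
In \emph{Proc.\ FOCS}, 2000.

\bibitem{DO}
G.~B. Dantzig and W.~Orchard-Hays.
The product form for the inverse in the simplex method.
\emph{Mathematical Tables and Other Aids to Computation}, 8, 1954.

\bibitem{Ov}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
Lecture Notes in Computer Science 156, Springer, 1983.

\bibitem{OA}
OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent.
Preprint, \url{https://github.com/openai/math}, 2026.

\end{thebibliography}

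\end{document}
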